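\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bsD}{{\boldsymbol{D}}}
\newcommand{\bsH}{{\boldsymbol{H}}}
\newcommand{\bsI}{{\boldsymbol{I}}}
\newcommand{\bsK}{{\boldsymbol{K}}}
\newcommand{\bsW}{{\boldsymbol{W}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Reduction of Fredholm Determinants by Translation]{The Jost--Pais-Type
Reduction of Fredholm Determinants: A Proof by Translation}
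\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47B10, 47G10, Secondary: 45D05, 47L35.}
\keywords{Fredholm determinants, semi-separable kernels, Volterra operators.}

\begin{abstract}
Let $\bsK$ be a trace class operator in $L^2((a,b);\cH)$,
$-\infty\leq a<b\leq\infty$, with integral kernel
\begin{equation*}
K(x,x')=\begin{cases} F_1(x)G_1(x'), & a<x'<x<b, \\
F_2(x)G_2(x'), & a<x<x'<b, \end{cases}
\end{equation*}
where $F_j$, $G_j$ are square integrable Hilbert--Schmidt-valued functions.
We give a short proof of the theorem of Carey, Gesztesy, Potapov, Sukochev, and
Tomilov that expresses $\det(\bsI-\alpha\bsK)$ as a determinant in the
intermediate space of either factorization. The idea is that an arbitrarily
small translation turns a Volterra operator into a strictly triangular block
matrix. This observation replaces Lidskii's theorem, the estimates of iterated
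kernels, and the iterative solution of the Volterra equations. It applies to
$2$-modified determinants as well.
\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note deals with Fredholm determinants of integral operators whose kernels
factor on each side of the diagonal. Given complex, separable Hilbert spaces
$\cH$, $\cH_1$, $\cH_2$ and $-\infty\leq a<b\leq\infty$, let $\bsK$ be the
operator in $\cL=L^2((a,b);\cH)$ with the semi-separable kernel
\begin{equation} \label{1.1}
K(x,x')=\begin{cases} F_1(x)G_1(x'), & a<x'<x<b, \\
F_2(x)G_2(x'), & a<x<x'<b, \end{cases}
\end{equation}
where $F_j$ and $G_j$ are square integrable functions with values in
$\cB_2(\cH_j,\cH)$ and $\cB_2(\cH,\cH_j)$, respectively. Carey, Gesztesy,
Potapov, Sukochev, and Tomilov \cite[Theorem 2.13]{CGPST14} proved that if
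$\bsK$ is trace class, then
\begin{equation} \label{1.2}
{\det}_{\cL}(\bsI-\alpha\bsK)
={\det}_{\cH_j}\bigg(I_{\cH_j}-\alpha\int_a^b dx\,
G_j(x)\widehat F_j(x;\alpha)\bigg), \quad \alpha\in\bbC, \; j=1,2,
\end{equation}
where $\widehat F_1$, $\widehat F_2$ solve the Volterra equations
\begin{align}
\widehat F_1(x;\alpha)&=F_1(x)-\alpha\int_x^b dx'\,
H(x,x')\widehat F_1(x';\alpha), \label{1.3} \\
\widehat F_2(x;\alpha)&=F_2(x)+\alpha\int_a^x dx'\,
H(x,x')\widehat F_2(x';\alpha), \label{1.4}
\end{align}
with
\begin{equation} \label{1.5}
H(x,x')=F_1(x)G_1(x')-F_2(x)G_2(x').
\end{equation}
Our aim is a simpler proof of their theorem, with the same hypotheses and all of
its conclusions.

The prototype of \eqref{1.2} is the identification of the Jost function with a
Fredholm determinant by Jost and Pais \cite{JP51}. For matrix-valued kernels the
theory was developed in \cite{GK84}, \cite[Ch.\ IX]{GGK90},
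\cite[Ch.\ XIII]{GGK00}, and the formulation through \eqref{1.3}, \eqref{1.4} is
due to Gesztesy and Makarov \cite{GM03}. Gesztesy and Nichols \cite{GN15}
extended the operator-valued result to Hilbert--Schmidt operators $\bsK$. See
\cite{GLM07}, \cite{KM15} for the connection with Evans functions, and
\cite{KVW26} for a recent analog in a setting without semi-separability.

The proofs in \cite{CGPST14}, \cite{GM03}, \cite{GN15} write $\bsK$ as a Volterra
operator plus an operator with a separable kernel. After that, \eqref{1.2} is
algebra, provided one knows that the Volterra operator has determinant one and
that \eqref{1.3}, \eqref{1.4} are solvable. The real work lies in these two
points. In \cite{CGPST14}, the iterated kernels are estimated to obtain
quasi-nilpotence. Then the quasi-nilpotent case of Lidskii's theorem, which is
the difficult case, is invoked. Finally, $\widehat F_j$ is constructed by
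successive approximation, in the operator norm and again in the Hilbert--Schmidt
norm.

We keep the algebra and replace these three steps by one observation. If $\bsW$
is a trace class Volterra operator and $\bsD_n$ is translation by $1/n$ in the
appropriate direction, then $\bsD_n\bsW$ is \emph{strictly} block triangular with
respect to the partition into intervals of length $1/n$. Since
$\bsD_n\bsW\to\bsW$ in trace norm,
\begin{equation} \label{1.6}
{\det}_{\cL}(\bsI-\alpha\bsW)
=\lim_{n\to\infty}{\det}_{\cL}(\bsI-\alpha\bsD_n\bsW)=1.
\end{equation}
The usual order of the argument is thereby reversed: the determinant is computed
first, and the solvability of the Volterra equations is a consequence.

The value of the determinant in \eqref{1.6} is of course well known, and the
argument has precursors. The closest is Erdos's proof \cite{Er74} of Lidskii's
theorem, which approximates the identity by finite rank operators from a nest
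algebra and rests on his density theorem (see also \cite[Ch.\ 3]{Da88},
\cite{Po83}). Here the explicit operators $\bsD_n$ serve as the approximate
identity, and no such theory is needed. Moving a kernel off the diagonal, or
averaging it there, is a known way to compute traces \cite{Bi16}, \cite{Br88},
and the notion of causality used below comes from systems theory \cite{FS82}.
What we offer is the resulting proof of the reduction theorem, which we have not
seen in the literature.

Section \ref{s2} contains the complete proof of the principal result, Theorem
\ref{t2.5}. Section \ref{s3}, which is not needed for it, obtains the formula of
\cite{GN15} in the same way.

As for notation, all Hilbert spaces are complex and separable. The symbols
$\cB$, $\cB_1$, $\cB_2$ stand for bounded, trace class, and Hilbert--Schmidt
operators, the last two with norms $\|\cdot\|_1$, $\|\cdot\|_2$. The identity
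operator is $I_{\cK}$ in a space $\cK$, and $\bsI$ in $\cL$. Elements of $\cL$
are extended by zero to $\bbR$. Integrals are Bochner integrals, and functions
that agree a.e.\ are identified.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Semi-Separable Operators and the Reduction of Fredholm Determinants}
\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From the theory of trace ideals we need only the following (cf.\
\cite[Ch.\ IV]{GGK00}, \cite[Chs.\ 2, 3]{Si05}): $\cB_1$ and $\cB_2$ are normed
ideals in which the finite rank operators are dense;
$\|AB\|_1\leq\|A\|_2\|B\|_2$; and $\tr_{\cK}(A)$, ${\det}_{\cK}(I_{\cK}-A)$ are the
$\|\cdot\|_1$-continuous extensions of the trace and determinant for finite rank
$A$. Nothing about eigenvalues is used. We record four familiar consequences.

\smallskip\noindent
$(a)$ If contractions $X_n$ converge strongly to $I_{\cK}$ and
$A\in\cB_1(\cK)$, then $\|X_nA-A\|_1\to0$.

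\smallskip\noindent
$(b)$ The determinant is multiplicative. For $A\in\cB_2(\cK',\cK)$ and
$B\in\cB_2(\cK,\cK')$,
\[
\tr_{\cK}(AB)=\tr_{\cK'}(BA), \quad
{\det}_{\cK}(I_{\cK}-AB)={\det}_{\cK'}(I_{\cK'}-BA).
\]

\noindent
$(c)$ If $A\in\cB_1(\cK)$ and ${\det}_{\cK}(I_{\cK}-A)\neq0$, then $I_{\cK}-A$ is
boundedly invertible.

\smallskip\noindent
$(d)$ Let $A\in\cB_1(\cK)$ be block triangular with respect to
$\cK=\bigoplus_{m\in\bbZ}\cK_m$ (zero summands are allowed), with diagonal blocks
$A_{m,m}=0$ for $m\neq0$. Then
\[
\tr_{\cK}(A)=\tr_{\cK_0}(A_{0,0}), \quad
{\det}_{\cK}(I_{\cK}-A)={\det}_{\cK_0}(I_{\cK_0}-A_{0,0}).
\]

Indeed, $(a)$ and $(b)$ hold for finite rank operators and extend by density. For
$(c)$, write $A=B+C$ with $\|B\|<1$ and $C$ of finite rank. In
$I_{\cK}-A=(I_{\cK}-B)[I_{\cK}-(I_{\cK}-B)^{-1}C]$, the second factor is a finite
rank perturbation of $I_{\cK}$ with nonzero determinant, hence invertible. For
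$(d)$, merge orthonormal bases of the $\cK_m$ into one sequence and let $P_N$
project onto its first $N$ vectors. The assertion holds for the finite block
triangular matrices $P_NAP_N$, and these tend to $A$ in trace norm by $(a)$,
applied to $A$ and $A^*$.

\medskip

Call $\bsW\in\cB(\cL)$ \emph{causal} if, for every $c\in\bbR$, the function
$\bsW f$ vanishes on $(-\infty,c)$ whenever $f$ does. Call it \emph{anticausal}
if the same is true with $(c,\infty)$. The next lemma is the heart of the proof.

\begin{lemma} \label{l2.1}
Let $\bsW\in\cB_1(\cL)$ be causal or anticausal. Then $\tr_{\cL}(\bsW)=0$ and
${\det}_{\cL}(\bsI-\alpha\bsW)=1$ for all $\alpha\in\bbC$.
\end{lemma}
\begin{proof}
Let $\bsW$ be causal, and set $(\bsD_nf)(x)=f(x-1/n)$ for $x\in(a,b)$,
$n\in\bbN$. The contractions $\bsD_n$ converge strongly to $\bsI$, by continuity
of translations in $L^2(\bbR;\cH)$. Hence $\bsD_n\bsW\to\bsW$ in trace norm by
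$(a)$.

Fix $n$, and let $\cK_m$ consist of those $f\in\cL$ that vanish outside
$[m/n,(m+1)/n]$, so that $\cL=\bigoplus_{m\in\bbZ}\cK_m$. If $f\in\cK_m$, then
$\bsW f$ vanishes for $x<m/n$, and so $\bsD_n\bsW f$ vanishes for $x<(m+1)/n$.
Thus $\bsD_n\bsW$ is block triangular with zero diagonal blocks, and $(d)$ gives
\[
\tr_{\cL}(\bsD_n\bsW)=0, \quad {\det}_{\cL}(\bsI-\alpha\bsD_n\bsW)=1.
\]
Now let $n\to\infty$. For anticausal $\bsW$, use $f(x+1/n)$ instead.
\end{proof}

The second lemma lets one pass between operator-valued functions and operators.

\begin{lemma} \label{l2.2}
Let $\cH'$ be a Hilbert space. For $F\in L^2((a,b);\cB_2(\cH',\cH))$ and
$G\in L^2((a,b);\cB_2(\cH,\cH'))$, define
\[
Q_Fw=F(\cdot)w, \quad w\in\cH', \qquad
R_Gf=\int_a^b dx\,G(x)f(x), \quad f\in\cL.
\]
Then $F\mapsto Q_F$ is a bijection of $L^2((a,b);\cB_2(\cH',\cH))$ onto
$\cB_2(\cH',\cL)$. Moreover, $R_G\in\cB_2(\cL,\cH')$, and
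\begin{equation} \label{2.1}
R_GQ_F=\int_a^b dx\,G(x)F(x),
\end{equation}
the integral converging in $\cB_1(\cH')$.
\end{lemma}
\begin{proof}
Fix an orthonormal basis $\{w_k\}$ of $\cH'$. To give $F$ is to give a sequence
$f_k=F(\cdot)w_k$ in $\cL$ with $\int_a^b dx\sum_k\|f_k(x)\|_{\cH}^2<\infty$. To
give $X\in\cB_2(\cH',\cL)$ is to give a sequence $f_k=Xw_k$ in $\cL$ with
$\sum_k\int_a^b dx\,\|f_k(x)\|_{\cH}^2<\infty$. The two conditions coincide by
Tonelli's theorem, which proves the first claim. The second follows from
$R_G=(Q_{G^*})^*$. Finally, \eqref{2.1} is the definition of $R_GQ_F$, and
$\|G(\cdot)F(\cdot)\|_1\leq\|G(\cdot)\|_2\|F(\cdot)\|_2\in L^1((a,b))$.
\end{proof}

We now adopt the assumptions of \cite{CGPST14}.

\begin{hypothesis} \label{h2.3}
Let $-\infty\leq a<b\leq\infty$. For $j=1,2$, let $F_j$ and $G_j$ be weakly
measurable functions on $(a,b)$ with values in $\cB_2(\cH_j,\cH)$ and
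$\cB_2(\cH,\cH_j)$, respectively, such that
$\|F_j(\cdot)\|_2,\|G_j(\cdot)\|_2\in L^2((a,b))$.
\end{hypothesis}

Since $\cB_2$ is a separable Hilbert space and the matrix elements of $F_j$,
$G_j$ are measurable, these functions belong to the corresponding spaces
$L^2((a,b);\cB_2)$. By Lemma \ref{l2.2}, the operators
\begin{equation} \label{2.2}
S=Q_{F_1}, \quad T=R_{G_1}, \quad Q=Q_{F_2}, \quad R=R_{G_2}
\end{equation}
are Hilbert--Schmidt. Let $\bsK$ be the integral operator in $\cL$ with kernel
\eqref{1.1}, and with $H$ as in \eqref{1.5}, put
\begin{equation} \label{2.3}
(\bsH_af)(x)=\int_a^x dx'\,H(x,x')f(x'), \quad
(\bsH_bf)(x)=-\int_x^b dx'\,H(x,x')f(x').
\end{equation}
All three operators are bounded, because their kernels are dominated in norm by
the square integrable function $\sum_j\|F_j(x)\|_2\|G_j(x')\|_2$. Evidently,
$\bsH_a$ is causal and $\bsH_b$ is anticausal. Comparing kernels for $x'<x$ and
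for $x<x'$, one finds
\begin{equation} \label{2.4}
\bsK=\bsH_a+QR=\bsH_b+ST.
\end{equation}

\begin{hypothesis} \label{h2.4}
Hypothesis \ref{h2.3} holds, and $\bsK\in\cB_1(\cL)$.
\end{hypothesis}

The principal result is \cite[Theorem 2.13]{CGPST14}. We include in its statement
the existence of all objects that occur in it.

\begin{theorem} \label{t2.5}
Assume Hypothesis \ref{h2.4}, and let $\alpha\in\bbC$. \\
$(i)$ The operators $\bsH_a$, $\bsH_b$ are trace class, and
\begin{equation} \label{2.5}
\tr_{\cL}(\bsH_a)=\tr_{\cL}(\bsH_b)=0, \quad
{\det}_{\cL}(\bsI-\alpha\bsH_a)={\det}_{\cL}(\bsI-\alpha\bsH_b)=1.
\end{equation}
In particular, $\bsI-\alpha\bsH_a$ and $\bsI-\alpha\bsH_b$ are boundedly
invertible. \\
$(ii)$ For $j=1,2$,
\begin{equation} \label{2.6}
\tr_{\cL}(\bsK)=\int_a^b dx\,\tr_{\cH_j}(G_j(x)F_j(x))
=\int_a^b dx\,\tr_{\cH}(F_j(x)G_j(x)).
\end{equation}
$(iii)$ Equations \eqref{1.3} and \eqref{1.4} have unique solutions
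$\widehat F_j(\cdot\,;\alpha)\in L^2((a,b);\cB_2(\cH_j,\cH))$, $j=1,2$. \\
$(iv)$ For $a\leq x\leq b$, define an operator in $\cH_1\oplus\cH_2$ by
\[
U(x;\alpha)=\begin{pmatrix}
I_{\cH_1}-\alpha\int_x^b dx'\,G_1(x')\widehat F_1(x';\alpha) &
\alpha\int_a^x dx'\,G_1(x')\widehat F_2(x';\alpha) \\[1mm]
\alpha\int_x^b dx'\,G_2(x')\widehat F_1(x';\alpha) &
I_{\cH_2}-\alpha\int_a^x dx'\,G_2(x')\widehat F_2(x';\alpha)
\end{pmatrix}.
\]
Then $U(x;\alpha)-I_{\cH_1\oplus\cH_2}$ is trace class, and
\begin{align}
{\det}_{\cL}(\bsI-\alpha\bsK)
&={\det}_{\cH_1}\big(I_{\cH_1}-\alpha T(\bsI-\alpha\bsH_b)^{-1}S\big)
\label{2.7} \\
&={\det}_{\cH_1}\bigg(I_{\cH_1}-\alpha\int_a^b dx\,
G_1(x)\widehat F_1(x;\alpha)\bigg) \label{2.8} \\
&={\det}_{\cH_1\oplus\cH_2}(U(a;\alpha)) \label{2.9} \\
&={\det}_{\cH_2}\big(I_{\cH_2}-\alpha R(\bsI-\alpha\bsH_a)^{-1}Q\big)
\label{2.10} \\
&={\det}_{\cH_2}\bigg(I_{\cH_2}-\alpha\int_a^b dx\,
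G_2(x)\widehat F_2(x;\alpha)\bigg) \label{2.11} \\
&={\det}_{\cH_1\oplus\cH_2}(U(b;\alpha)). \label{2.12}
\end{align}
\end{theorem}
\begin{proof}
$(i)$ The products $QR$ and $ST$ are trace class, hence so are $\bsH_a$ and
$\bsH_b$ by \eqref{2.4}. Apply Lemma \ref{l2.1}, and then $(c)$.

$(ii)$ By \eqref{2.4}, \eqref{2.5}, and $(b)$, one has
$\tr_{\cL}(\bsK)=\tr_{\cH_1}(TS)=\tr_{\cH_2}(RQ)$. Insert \eqref{2.1}, take the
trace inside the integral, and use $(b)$ in the integrand.

$(iii)$ Applied to the vectors of an orthonormal basis, \eqref{1.3} and
\eqref{1.4} say precisely that
\begin{equation} \label{2.13}
(\bsI-\alpha\bsH_b)Q_{\widehat F_1}=S, \quad
(\bsI-\alpha\bsH_a)Q_{\widehat F_2}=Q.
\end{equation}
By $(i)$, the only operators that solve these equations are
$(\bsI-\alpha\bsH_b)^{-1}S$ and $(\bsI-\alpha\bsH_a)^{-1}Q$. Both are
Hilbert--Schmidt, so by Lemma \ref{l2.2} each comes from exactly one function
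$\widehat F_j(\cdot\,;\alpha)\in L^2((a,b);\cB_2(\cH_j,\cH))$. (The same reasoning
gives uniqueness among all $\cB(\cH_j,\cH)$-valued $\widehat F_j$ with
$\widehat F_j(\cdot\,;\alpha)w\in\cL$ for every $w\in\cH_j$.)

$(iv)$ From \eqref{2.4} and \eqref{2.13},
\begin{equation} \label{2.14}
\bsI-\alpha\bsK
=(\bsI-\alpha\bsH_b)\big(\bsI-\alpha Q_{\widehat F_1}T\big)
=(\bsI-\alpha\bsH_a)\big(\bsI-\alpha Q_{\widehat F_2}R\big).
\end{equation}
Hence \eqref{2.5} and $(b)$ yield
\[
{\det}_{\cL}(\bsI-\alpha\bsK)
={\det}_{\cH_1}\big(I_{\cH_1}-\alpha TQ_{\widehat F_1}\big)
={\det}_{\cH_2}\big(I_{\cH_2}-\alpha RQ_{\widehat F_2}\big).
\]
Evaluating $TQ_{\widehat F_1}$ and $RQ_{\widehat F_2}$ by \eqref{2.13} gives
\eqref{2.7} and \eqref{2.10}. Evaluating them by \eqref{2.1} gives \eqref{2.8}
and \eqref{2.11}. As in \eqref{2.1}, the integrals in $U(x;\alpha)$ converge in
trace norm. At the endpoints,
\[
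U(a;\alpha)=\begin{pmatrix} I_{\cH_1}-\alpha TQ_{\widehat F_1} & 0 \\
* & I_{\cH_2} \end{pmatrix}, \quad
U(b;\alpha)=\begin{pmatrix} I_{\cH_1} & * \\
0 & I_{\cH_2}-\alpha RQ_{\widehat F_2} \end{pmatrix},
\]
so \eqref{2.9} and \eqref{2.12} follow from $(d)$.
\end{proof}

The decompositions \eqref{2.4} and factorizations \eqref{2.14} are those of
\cite[Ch.\ IX]{GGK90}, the matrix $U$ was introduced in \cite{GM03}, and the
Hilbert--Schmidt property of the operators \eqref{2.2} was observed in
\cite{CGPST14}. The simplification consists in the proof of Lemma \ref{l2.1} and
in deducing $(iii)$ from $(i)$.

\begin{remark} \label{r2.6}
The trace class assumption is what allows the passage to the limit in Lemma
\ref{l2.1}, and it cannot be dropped from the theorem. In the scalar case
$(a,b)=(0,1)$, $F_1=G_1=1$, $F_2=G_2=0$, the right-hand side of \eqref{1.2} equals
$e^{-\alpha}$ for $j=1$ and $1$ for $j=2$. \hfill $\Diamond$
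\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hilbert--Schmidt Operators and Modified Fredholm Determinants}
\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Without the trace class assumption, the same argument proves the formula of
Gesztesy and Nichols \cite[eq.\ (1.1)]{GN15}. The modified determinant
${\det}_{2,\cK}(I_{\cK}-A)$ is the $\|\cdot\|_2$-continuous extension of
${\det}_{\cK}(I_{\cK}-A)\exp(\tr_{\cK}(A))$ from $\cB_1(\cK)$ to $\cB_2(\cK)$, and
$I_{\cK}-A$ is boundedly invertible if it is nonzero \cite[Ch.\ 9]{Si05}. For
$A\in\cB_2(\cK)$ and $B\in\cB_1(\cK)$,
\begin{align}
\begin{split} \label{3.1}
&{\det}_{2,\cK}\big((I_{\cK}-A)(I_{\cK}-B)\big) \\
&\quad={\det}_{2,\cK}(I_{\cK}-A)\,{\det}_{\cK}(I_{\cK}-B)
\exp\big(\tr_{\cK}((I_{\cK}-A)B)\big).
\end{split}
\end{align}
This is immediate for $A\in\cB_1(\cK)$ and extends by continuity.

\begin{theorem}[\cite{GN15}] \label{t3.1}
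Assume Hypothesis \ref{h2.3}, and let $\alpha\in\bbC$. Then $\bsK\in\cB_2(\cL)$,
part $(iii)$ of Theorem \ref{t2.5} remains true, and for $j=1,2$,
\begin{align}
\begin{split} \label{3.2}
{\det}_{2,\cL}(\bsI-\alpha\bsK)
&={\det}_{\cH_j}\bigg(I_{\cH_j}-\alpha\int_a^b dx\,
G_j(x)\widehat F_j(x;\alpha)\bigg) \\
&\quad\times\exp\bigg(\alpha\int_a^b dx\,\tr_{\cH}(F_j(x)G_j(x))\bigg).
\end{split}
\end{align}
\end{theorem}
\begin{proof}
The kernels of $\bsK$, $\bsH_a$, $\bsH_b$ have square integrable
$\|\cdot\|_2$-norms, so these operators are Hilbert--Schmidt. Let $\bsW$ be
$\bsH_a$ or $\bsH_b$, with $\bsD_n$ as in the proof of Lemma \ref{l2.1}. The
finite sections $P_N\bsD_n\bsW P_N$ used in $(d)$ are strictly triangular
matrices, so they have modified determinant one. Since $(a)$ also holds in
$\cB_2$, letting $N\to\infty$ and then $n\to\infty$ gives
${\det}_{2,\cL}(\bsI-\alpha\bsW)=1$. In particular, $\bsI-\alpha\bsW$ is boundedly
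invertible, which is all that was needed for part $(iii)$ and for \eqref{2.14}.
Apply \eqref{3.1} with $A=\alpha\bsH_a$ and $B=\alpha Q_{\widehat F_2}R$. Then
$(\bsI-A)B=\alpha QR$ by \eqref{2.13}, and \eqref{3.2} for $j=2$ follows from
$(b)$ and \eqref{2.1}. For $j=1$, take $A=\alpha\bsH_b$ and
$B=\alpha Q_{\widehat F_1}T$.
\end{proof}

\end{document}
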